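\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dev}{D^{\mathrm{ev}}}

\begin{document}
\title{Differentials on hairy graph complexes -- the pages of cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin, Willwacher and \v Zivkovi\'c deformed the differential of the hairy graph complexes $\HGC_{m,n}$ so that the cohomology classes cancel in pairs in a spectral sequence. They left open on which pages this happens. For even $m$ we conjugate their differential to an explicit one that preserves the parity of the number of hairs, so nothing cancels on odd pages. We construct a chain map from even to odd $m$ that halves the length of cancellations, and we bound this length in terms of the loop order plus the number of hairs. For even $n$ and all $m$ the result is optimal: every length that we do not exclude occurs, and it does so in the first weight allowed by the bound.
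\end{abstract}

\maketitle

\section{Introduction}

The hairy graph complexes $\HGC_{m,n}$ are spanned by connected graphs with external legs, called hairs. Their differential $\delta$ splits vertices. For $n-m\geq 3$ they compute the rational homotopy groups of the spaces of long embeddings $\mathbb R^m\to\mathbb R^n$ modulo immersions \cite{AT,FTW}. Only the parities of $m$ and $n$ matter, up to degree shifts, so we take $m\in\{0,-1\}$. The loop order $g$ and the number of hairs $h$ are preserved by $\delta$. We call $N=g+h$ the \emph{weight}. Our results concern the weights $N\geq4$, which omits only finitely many graphs.

Khoroshkin, Willwacher and \v Zivkovi\'c \cite[Theorem 1]{KWZ2} found a deformation $D$ of $\delta$ on $\HGC_{0,n}$ that joins hairs, preserves the weight and is acyclic. For $m=-1$ they conjectured the same for $\delta\pm\Delta$, where $\Delta$ reconnects a hair to a vertex and the sign is immaterial. \v Zivkovi\'c \cite{Z} proved the conjecture. In both cases the filtration by the number of hairs gives a spectral sequence with $E_1=H(\HGC_{m,n},\delta)$ that converges to zero. Its differential $d_j$ removes $j$ hairs and adds $j$ loops. Every class therefore has a partner, but these results do not say how far away the partner is. This leaves the following problem, which \cite{KWZ2} proposes for future work.

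\smallskip
{\bf Problem:} Determine the $j$ for which $d_j\neq0$.
\smallskip

We restrict the possible $j$ for all $m$ and $n$, and we solve the problem for even $n$. Let $\cF_h$ be the span of the graphs with at most $h$ hairs. For a non-hairy graph $\gamma$, let $F(\gamma)$ be the sum of all ways to attach one hair to it.

\begin{thm}\label{thm:main}
Put $\epsilon=2$ for $m=0$ and $\epsilon=1$ for $m=-1$. The following holds in weights $N\geq4$.
\begin{enumerate}
\item For every $n$, the differential $\Dev=e^{-\Delta/2}De^{\Delta/2}$ on $\HGC_{0,n}$ changes the number of hairs only by even amounts. Hence $(\HGC_{0,n},D)$ is isomorphic, as a filtered complex, to the direct sum of two acyclic complexes, spanned by the graphs with an even and with an odd number of hairs.
\item For every $n$ there is a chain map $P\colon(\HGC_{0,n},D)\to(\HGC_{-1,n},\delta-\Delta)$ of degree $-1$ that is the identity on graphs with one hair and maps $\cF_h$ to $\cF_{\lceil h/2\rceil}$. Hence a class with one hair that is killed by $d_{2k}$ for $m=0$ is killed by $d_k$ or earlier for $m=-1$.
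\item For every $n$, we have $d_j=0$ in weight $N$ unless $j=\epsilon k$ for an integer $k$ with $N\geq 2k+2$.
\item For even $n$ and every $k\geq1$, the differential $d_{\epsilon k}$ is non-zero in weight $2k+2$. More precisely, the class of $F(\sigma_{2k+1})$, where $\sigma_{2k+1}$ is the wheel cocycle, is non-zero on the page $E_{\epsilon k}$ and is killed there.
\end{enumerate}
\end{thm}

Thus for even $n$ we have $d_j\neq0$ if and only if $j(m+1)$ is even, and neither spectral sequence degenerates on a finite page. For odd $n$ we do not know whether every length allowed by (3) occurs; see section \ref{sec:oddn}.

The closest earlier results concern the non-hairy complex $\GC_0$ with the extra differential of \cite{KWZ1}. \v Zivkovi\'c \cite[Section 3.3]{Z} used a conjugation to remove the odd pages from its version with disconnected graphs. Tomorad and \v Zivkovi\'c \cite{TZ} recently obtained even-page cancellation for connected non-hairy graphs. Part (1) is a hairy counterpart for both parities of $n$, with a different proof. The page on which a wheel class cancels in the non-hairy complex was found in \cite{KWZ1}. For $m=0$, part (4) is close to that result and to Felder's work on the depth filtration \cite{Fe}. The harder case is $m=-1$, where the cancellations for $k\leq3$ appear as tentative arrows in the numerical tables of \cite{KWZ2}.

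We work with hairs decorated by a commutative algebra, as introduced by Fresse, Turchin and Willwacher \cite{FTW2}. The change of basis in Lemma \ref{lem:basis} is a version of the one used by Turchin and Willwacher \cite{TWs} to compare long and spherical knots. We apply it to the algebra of functions on two points, where exchanging the points gives (1), and to an acyclic algebra, where a contraction gives (2). Along the way we obtain a short proof of the acyclicity theorems of \cite{KWZ2,Z}.

\medskip
{\bf Consequences for the waterfall mechanism.}
The waterfall mechanism of \cite{KWZ2} produces strings of classes. It starts from a non-hairy class and alternates between the spectral sequence above and a second one. The second one preserves $g$, and for odd $n-m$ it also preserves the parity of $h$. By Theorem \ref{thm:main}, for even $m$ the parity of $g$ is constant along each string. If in addition $n$ is odd, a string that starts from a non-hairy class never reaches an even number of hairs. This explains why the classes with $(h,g)=(4,3),(6,3),(4,5)$ in the table for $\HGC_{2,3}$ in \cite{KWZ2} are not produced by the mechanism.

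\subsection*{Structure of the paper}
Section \ref{sec:background} fixes the conventions. Part (1) of Theorem \ref{thm:main} is proved in section \ref{sec:even}, parts (2) and (3) in section \ref{sec:odd}, and part (4) in section \ref{sec:wheels}.

\section{Background and definitions}\label{sec:background}

\subsection{Basic notation}
The ground field $\K$ has characteristic zero, and differentials have degree $+1$. Algebras are differential graded and commutative, but need not have a unit. A unit is denoted by $\one$. Commutators are graded.

\subsection{Graph complexes with decorated hairs}
Fix $n$, a finite non-empty set $I$ and a finite dimensional graded vector space $A$. Consider the free graded commutative algebra on the following generators, for $u,v\in I$ and $a\in A$:
\begin{itemize}
\item vertices $[v]$, of degree $n$;
\item edges $\theta_{uv}=(-1)^n\theta_{vu}$, of degree $1-n$, with $\theta_{vv}=0$;
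\item hairs $\theta_{av}=(-1)^n\theta_{va}$, linear in the decoration $a$, of degree $|a|+1-n$.
\end{itemize}
We extend $\theta$ linearly in its subscripts. A \emph{graph} is a monomial that contains every $[v]$ once, is connected, and has only vertices of valence at least $3$, counting hairs. Graphs that differ by a renaming of vertices are identified. The graphs with at least one hair span $\cH(A)$. Those without hairs span $\GC_n$, up to a degree shift that we suppress. Put $\cH^+(A)=\GC_n\oplus\cH(A)$.

We set tadpoles to zero, as in \cite{TZ}. Admitting them does not change the $\delta$-cohomology in weights $N\geq4$, by the argument of \cite[Proposition 3.4]{W}.

A graph with $v$ vertices has \emph{defect} $c=2g+h-2-v\geq0$, and $c=0$ means that it is trivalent. In particular, the part of each weight is finite dimensional.

Formulas will be written for decorations of even degree. In general, a graph is a graph with numbered hairs tensored with an element of $A^{\otimes h}$, modulo $S_h$, and the Koszul rule supplies the signs.

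Let $w$ denote a new vertex. We write $\Gamma|_{v\to x}$ for the result of substituting $x$ for $v$ in all subscripts. For a set $S$ of hairs, $\Gamma|_{S\to w}$ is obtained by replacing their decorations by $w$, which turns them into edges. Then $\delta\Gamma$ is the part of
\[
\tfrac12\sum_v[w]\,\theta_{vw}\,\Gamma|_{v\to v+w}
\]
in which $v$ and $w$ are both at least trivalent. If $A$ is an algebra, let $a_S$ be the product of the decorations in $S$, and put
\[
J_S\Gamma=[w]\,\theta_{a_Sw}\,\Gamma|_{S\to w},\qquad J=\sum_{|S|\geq2}J_S .
\]
The factors $[w]\theta_{xw}$ are odd when $x$ is even. Hence joins of disjoint sets anticommute, and
\begin{equation}\label{eq:nested}
\delta J_S+J_S\delta=-M_S .
\end{equation}
Here $M_S$ is the sum of all ways to join first a subset $T\subsetneq S$ with $|T|\geq2$, and then the new hair together with $S\setminus T$. Indeed, the left-hand side consists of the splittings of the vertex created by $J_S$, and these are the terms of $M_S$ with the two odd factors interchanged. Since $J^2=M:=\sum_SM_S$, the operator
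\[
\partial=d_A+\delta+J
\]
is a differential on $\cH(A)$ and on $\cH^+(A)$. It preserves the weight. This is the decorated hairy graph complex of \cite{FTW2,TWs}.

\subsection{The spectral sequences of \cite{KWZ2} and \cite{Z}}\label{sec:ss}
Up to a global degree shift, $\HGC_{m,n}=\cH(\K\omega)$ with $|\omega|=m$. For an idempotent $e$ we have
\[
(\HGC_{0,n},D)=(\cH(\K e),\delta+J).
\]
For both values of $m$, let $\Delta$ be the derivation $\theta_{\omega v}\mapsto\sum_u\theta_{uv}$, with graphs without hairs set to zero. It has degree $-m$. For $m=-1$ we use the differential $\delta-\Delta$, which is conjugate to $\delta+\Delta$ by $(-1)^h$. Both deformed complexes are acyclic in weights $N\geq 4$; see \cite{KWZ2,Z} or Proposition \ref{prop:acyclic} below.

The degree of a graph is $v+mh+(1-n)(N-1)$. Therefore, in the spectral sequence of the filtration $\cF$,
\begin{equation}\label{eq:tridegree}
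d_j\colon(g,h,v)\longmapsto(g+j,\;h-j,\;v+1+mj).
\end{equation}
A $\delta$-cocycle with one hair is also a cocycle for the deformed differential. Its class is zero on $E_{j+1}$ if and only if it is the coboundary of an element of $\cF_{j+1}$.

\subsection{The wheel classes}\label{sec:wheeldef}
Let $n$ be even and $k\geq1$. There is a class in $H(\GC_n)$, with $2k+2$ vertices and $4k+2$ edges, all of whose representatives contain the wheel with $2k+1$ spokes with a non-zero coefficient \cite[Theorem 1.1 and Proposition 9.1]{W}. The graphs without cut vertices span a quasi-isomorphic subcomplex of $\GC_n$; see \cite{CGV} and \cite[Appendix F]{W}. We fix a representative $\sigma_{2k+1}$ in that subcomplex.

\section{The spectral sequence: $m$ even}\label{sec:even}

We first show how to eliminate hairs decorated by a unit. Let $A=\K\one\oplus V$ be a unital algebra, where $V$ is any graded complement. For a vertex set $I$ put
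\[
*_I=-\one-\sum_{v\in I}v .
\]
Substituting $*_I$ for a formal decoration $*$ preserves the weight and is triangular with respect to the number of hairs. It therefore identifies the graded vector spaces $\cH^+(\K{*}\oplus V)$ and $\cH^+(A)$.

\begin{lemma}\label{lem:basis}
Under this identification
\[
\partial=d_A+\delta+J^*+J^V .
\]
Here $J^*$ joins at least two $*$-hairs to a $*$-hair, and $J^V$ joins at least two $V$-hairs using the product of $A$. A decoration $\one$ produced by $d_A$ or $J^V$ is to be rewritten as $-*-\sum_v v$.
\end{lemma}

\begin{proof}
Put $a_\emptyset=\one$. For a graph $\Gamma\in\cH^+(A)$ with vertex set $I$ we claim that
\begin{equation}\label{eq:full}
(\delta+J)\Gamma=[w]\Big(\tfrac12\sum_v\theta_{vw}\Gamma|_{v\to v+w}+\sum_S\theta_{a_Sw}\Gamma|_{S\to w}+\theta_{*_Iw}\Gamma\Big),
\end{equation}
where all splittings and all sets $S$ are allowed. The terms with a univalent vertex add up to
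\[
[w]\Big(\sum_v\theta_{vw}+\theta_{\one w}+\theta_{*_Iw}\Big)\Gamma=0 .
\]
The terms with a bivalent vertex come in pairs, one from each end of an edge or hair $\theta_{xy}$. They cancel because
\begin{equation}\label{eq:bivalent}
\theta_{xw}\theta_{wy}+\theta_{yw}\theta_{xw}=0 .
\end{equation}
This proves \eqref{eq:full}.

Now let some hairs of $\Gamma$ end in $*_I$, and put $I'=I\cup\{w\}$, so that $*_{I'}=*_I-w$. We examine the three terms of \eqref{eq:full}.

In the first term, $v\to v+w$ turns $*_I$ into $*_{I'}$. The substitution is compatible with $\theta_{vv}=0$, because $\theta_{vw}\theta_{v+w,v+w}=0$ for both parities of $n$.

In the second term, a hair decorated by $\one$ may belong to $S$ or not without changing $a_S$. Summing over both choices replaces $\one$ by $\one+w$, and again $*_I$ becomes $*_{I'}$.

In the third term, $*_I=*_{I'}+w$ and $\theta_{*_Iw}=\theta_{*_{I'}w}$.

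In the new basis the bracket in \eqref{eq:full} thus reads
\[
\tfrac12\sum_v\theta_{vw}\Gamma|_{v\to v+w}+\sum_S\theta_{a_Sw}\Gamma|_{S\to w}+\theta_{*w}\Gamma|_{*\to *+w},
\]
where $S$ runs over the sets of $V$-hairs. The terms with a univalent or bivalent vertex cancel as before, and $\delta+J^V+J^*$ remains. Finally, $d_A$ annihilates $*_I$.
\end{proof}

By the lemma, the graphs with at least one $*$-hair span a subcomplex $\cI\subset\cH^+(A)$. So does $\GC_n$. The quotient of $\cH^+(A)$ by $\cI\oplus\GC_n$ is $\cH(V)$, and we obtain the following.

\begin{prop}\label{prop:rho}
Let $\rho\colon\cH(A)\to\cH(V)$ replace every decoration $\one$ by $-\sum_vv$ and discard graphs without hairs. Then the restriction of $\rho\partial$ to $\cH(V)$ is a differential. With respect to it, $\rho$ is a surjective chain map with kernel isomorphic to $\cI$. \qed
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
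Take $A=\K[\omega]/(\omega^2-\frac14)$ with $|\omega|=0$, and $V=\K\omega$. We have $\omega^s=2^{1-s}\omega$ for odd $s$ and $\omega^s=2^{-s}\one$ for even $s$. So the differential on $\cH(V)=\HGC_{0,n}$ given by Proposition \ref{prop:rho} is
\begin{equation}\label{eq:Dev}
\Dev=\delta+\sum_{|S|\geq3\text{ odd}}2^{1-|S|}J_S-\sum_{|S|\geq2\text{ even}}2^{-|S|}R_S .
\end{equation}
In this formula $J_S$ joins the hairs in $S$ at a new vertex that carries a new hair. The operator $R_S$ does the same and then reconnects the new hair to each old vertex in turn; it is zero if $S$ contains all hairs. They remove $|S|-1$ and $|S|$ hairs, respectively. In \eqref{eq:Dev} this number is always even.

The element $e=\omega+\frac12\one$ is idempotent, so $(\HGC_{0,n},D)=\cH(\K e)$ is a subcomplex of $\cH(A)$. On this subcomplex $\rho$ is the substitution $e\mapsto\omega-\frac12\sum_vv$, which is $e^{-\Delta/2}$. Since $\rho$ is a chain map,
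\[
\Dev e^{-\Delta/2}=e^{-\Delta/2}D .
\]
The operators $e^{\pm\Delta/2}$ preserve $\cF$ and induce the identity on the associated graded. The splitting follows, and both summands are acyclic because $D$ is.
\end{proof}

In particular, for $m=0$ we have $d_j=0$ for every odd $j$.

\subsection{Remark: Graphs with few hairs}
Write $H^c_{g,h}$ for the part of $H(\HGC_{0,n},\delta)$ with $g$ loops, $h$ hairs and defect $c$. Near defect zero, the parity restriction determines the partner of a class. For odd $n$, results of this kind on trivalent graphs with at most three hairs go back to Vogel \cite{V}.

\begin{cor}
Let $n$ be arbitrary, $h\in\{1,2\}$ and $g+h\geq4$. Then $H^0_{g,h}=0$, and $d_2\colon H^0_{g-2,h+2}\to H^1_{g,h}$ is an isomorphism.
\end{cor}

\begin{proof}
Only even $j$ occur, so $E_2=E_1$. By \eqref{eq:tridegree}, $d_j$ raises the defect by $j-1$. Classes of defect $0$ are therefore never hit, and classes of defect $1$ can only be hit by $d_2$. Classes with at most two hairs support no differential, and classes with three or four hairs support only $d_2$. Both claims now follow from $E_\infty=0$.
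\end{proof}

\section{The spectral sequence: $m$ odd}\label{sec:odd}

Let $\Lambda=\K\one\oplus\K\eta$ with $|\eta|=-1$, $\eta^2=0$ and $d\eta=\one$. For $V=\K\eta$ we have $J^V=0$ and $\rho d=-\Delta$ on $\cH(V)$. So Proposition \ref{prop:rho} gives a surjective chain map
\[
\rho\colon(\cH(\Lambda),\partial)\to(\HGC_{-1,n},\delta-\Delta).
\]

\subsection{Comparison with even $m$}
We construct an explicit contraction of $\cH(\Lambda)$. It is a graphical form of the Chern--Simons transgression formula.

Let $\lambda$ be the odd operator that multiplies the decoration of the hair just created by $\eta$, and put $Y=\lambda J$. This operator has degree $0$ and is nilpotent in each weight. It joins only hairs decorated by $\one$, since $\eta^2=0$.

\begin{lemma}\label{lem:gauge}
On $\cH(\Lambda)$ we have $\partial=e^{-Y}(d+\delta)e^{Y}$.
\end{lemma}

\begin{proof}
Since $d$ anticommutes with each $J_S$ and $d\eta=\one$, we have $[d,Y]=J$. By \eqref{eq:nested},
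\[
[\delta,Y]=-\lambda(\delta J+J\delta)=\lambda M .
\]
In $JY-YJ$ the terms acting on disjoint sets of hairs cancel. The nested terms of $JY$ give $-\lambda M$, and those of $YJ$ give $\lambda M$. Hence $[J,Y]=-2\lambda M$. In $[\lambda M,Y]$ the disjoint terms cancel again, and the nested ones contain $\eta^2$. Hence $[\lambda M,Y]=0$. Expanding in iterated commutators gives
\[
e^{-Y}(d+\delta)e^{Y}=d+\delta+(J+\lambda M)+\tfrac12(-2\lambda M)=\partial .\qedhere
\]
\end{proof}

Let $\kappa_0$ be the sum over all hairs of multiplying the decoration by $\eta$. Put $\kappa=\kappa_0/h$ on graphs with $h$ hairs. Then $[d,\kappa]=1$ and $[\delta,\kappa]=0$. By Lemma \ref{lem:gauge},
\begin{equation}\label{eq:contraction}
\partial K+K\partial=1\qquad\text{for } K=e^{-Y}\kappa\, e^{Y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\iota$ be the inclusion of $(\HGC_{0,n},D)=\cH(\K\one)$ into $\cH(\Lambda)$, and define
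\[
P=\rho K\iota .
\]
We have $\rho\iota=0$, since reconnecting all hairs leaves none. So \eqref{eq:contraction} gives $(\delta-\Delta)P=-PD$. On a graph with one hair, $P$ only changes the decoration to $\eta$.

Let $\Gamma$ have $h$ hairs. In each term of $K\iota\Gamma$, one $\eta$-hair is produced by $\kappa$ and uses one hair of $\Gamma$. Every other $\eta$-hair is produced by $Y$ and uses at least two. There are thus at most $1+\lfloor(h-1)/2\rfloor=\lceil h/2\rceil$ of them, and $\rho$ does not change their number.

The last assertion of (2) follows from $P\cF_{2k+1}\subset\cF_{k+1}$ and the criterion at the end of section \ref{sec:ss}.
\end{proof}

We will also need the leading term of $P$. Let $Y_2$ be the part of $Y$ that joins exactly two hairs.

\begin{lemma}\label{lem:leading}
If $\Gamma$ has $2k+1$ hairs, then
\[
P\Gamma\equiv\beta_k\,\frac{Y_2^k}{k!}\,\kappa_0\iota\Gamma\pmod{\cF_k},\qquad\text{where }\beta_k=\int_0^1t^k(1-t)^k\,dt>0 .
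\]
\end{lemma}

\begin{proof}
A term with $k+1$ hairs decorated by $\eta$ uses all hairs of $\Gamma$ and involves only $Y_2$ and $\kappa$. The operators $Y_2$ and $\kappa_0$ commute. If $r$ of the $k$ joins come from $e^Y$, then $\kappa$ acts on a graph with $2k+1-r$ hairs. The coefficient of $Y_2^k\kappa_0/k!$ is therefore
\[
\sum_{r=0}^k\binom kr\frac{(-1)^{k-r}}{2k+1-r}=\int_0^1t^k(1-t)^k\,dt .\qedhere
\]
\end{proof}

\subsection{Acyclicity and a vanishing range}
For a graded vector space $V$, let $W(V)\subset\cH(\K{*}\oplus V)$ be spanned by the graphs with at least one $*$-hair. Give it the differential $\delta+J^*$. If a graph has $r$ hairs decorated by $V$ and $s$ hairs decorated by $*$, put
\[
b=g+s-1=N-r-1 .
\]
Both $b$ and $r$ are preserved by the differential.

The part with $b=0$ is the complex of rooted trees with leaves in $V$. By Koszul duality \cite{GK}, its cohomology is represented by trivalent trees and is the part of length $r\geq2$ of the free graded Lie algebra on a shift of $V$. The next lemma adapts a standard argument of Lambrechts--Voli\'c \cite{LV} and \v Severa--Willwacher \cite[Appendix B]{SW}.

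\begin{lemma}\label{lem:W}
The cohomology of $W(V)$ is concentrated in $b=0$. If $\dim V\leq1$, then $W(V)$ is acyclic in weights $N\geq4$.
\end{lemma}

\begin{proof}
Let $\overline W$ be the direct sum of $W(V)$ and the span of the \emph{lines} $\theta_{*a}$, $a\in V$. Lines have no vertices, are closed, and have $(b,r)=(0,1)$. Let $U=S^{\geq1}(\overline W)$ be the space of non-empty disjoint unions. Give it the differential $\delta+J^*$, where $J^*$ may join $*$-hairs of different components. The numbers $b$ and $r$ are additive over components and are preserved by this differential. Every component has $b+r\geq1$.

Joining all $*$-hairs maps the span of the graphs with $s\geq2$ isomorphically onto the span of the graphs with $s=1$ other than lines. The inverse deletes the $*$-hair together with its vertex, and decorates the resulting loose ends by $*$. So $U$ is the direct sum of the span of the lines and the cone of an isomorphism. Thus $H(U)$ is concentrated in $b=0$.

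Filtering $U$ by the number of components gives a spectral sequence from $S^{\geq1}(H(\overline W))$ to $H(U)$, which is finite in each bidegree $(b,r)$. Suppose that $H(\overline W)$ is non-zero in a bidegree with $b>0$, and choose one with $b+r$ minimal. Then $S^{\geq2}(H(\overline W))$ vanishes in this bidegree, because every factor would have $b=0$. Hence $H(U)\neq0$ in this bidegree, a contradiction.

For the last claim, a free graded Lie algebra on one generator vanishes in lengths $r\geq3$.
\end{proof}

\begin{prop}[\cite{KWZ2,Z}]\label{prop:acyclic}
The complexes $(\HGC_{0,n},D)$ and $(\HGC_{-1,n},\delta-\Delta)$ are acyclic in weights $N\geq4$.
\end{prop}

\begin{proof}
The first complex is $W(0)$. The second is the quotient of $\cH(\Lambda)$, which is acyclic by \eqref{eq:contraction}, by a subcomplex isomorphic to $\cI$. Filter $\cI$ by the number of $\eta$-hairs. By Lemma \ref{lem:basis} the associated graded is $W(\K\eta)$. Now apply Lemma \ref{lem:W}.
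\end{proof}

It is known that cohomology classes have at least $N-2$ vertices \cite{BW}. We need the following sharper form.

\begin{lemma}\label{lem:range}
In weight $N\geq4$, the cohomology $H(\HGC_{m,n},\delta)$ is concentrated in $g\geq1$ and $v\geq N-1$. Its part with one hair is concentrated in $v\geq N$.
\end{lemma}

\begin{proof}
By marking one hair and averaging, the tree part of $\HGC_{m,n}$ is a direct summand of the $b=0$ part of $W(\K\omega)$, up to a shift. So it is acyclic in weights $N\geq4$.

Let $\cG_{g,h}$ be the complex of graphs with $g$ loops and $h\geq1$ numbered hairs, with differential $\delta$. The corresponding part of $\HGC_{m,n}$ is a direct summand of it, up to a shift. Fix $N=g+h$. The cohomology of $\cG_{0,N}$ has $v=N-2$. We show by induction on $g\geq1$ that the cohomology of $\cG_{g,h}$ has $v\geq N-1$.

Consider the summand of $W(\K^{h-1})$ of weight $N$ in which each basis vector decorates exactly one hair. It has $b=g>0$, so it is acyclic by Lemma \ref{lem:W}. Filter it by the number $s$ of $*$-hairs. The subcomplex with $s=1$ is $\cG_{g,h}$. The graded pieces with $s\geq2$ are direct summands of $\cG_{g-s+1,h+s-1}$, whose cohomology has $v\geq N-2$ by induction. So the cohomology of the quotient by $\cG_{g,h}$ has $v\geq N-2$. The connecting homomorphism is an isomorphism and raises $v$ by one. This completes the induction.

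The complex of graphs with one hair does not depend on $m$, up to a shift. For $m=0$, its classes support no differential, so they are all hit. Every $d_j$ raises $v$ by one, and its source has $v\geq N-1$. Hence these classes have $v\geq N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that $d_j$ is non-zero from $(g,h,v)$ to $(g',h',v')$ in weight $N$.

For $m=0$, the number $j$ is even by part (1). Since $g\geq1$ and $h'\geq1$, we have $j=h-h'\leq N-2$.

For $m=-1$, Lemma \ref{lem:range} gives $v'+h'\geq N+1$, both when $h'=1$ and when $h'\geq2$. By \eqref{eq:tridegree} and $v\leq2g+h-2$,
\[
N+1\leq v'+h'=v+h+1-2j\leq2N-1-2j .
\]
Hence $2j\leq N-2$.
\end{proof}

\section{The wheel classes: $n$ even}\label{sec:wheels}

Let $n$ be even. Vertices are then even, and we omit the symbols $[v]$ from graphs in $\GC_n$ and $\HGC_{m,n}$. Edges are odd and symmetric, so multiple edges vanish. Fix $k\geq1$ and write $\sigma=\sigma_{2k+1}$. We identify $\HGC_{0,n}$ with $\cH(\K\one)$.

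Following \cite{KWZ2}, for $\gamma\in\GC_n$ without cut vertices put $\gamma_1=\sum_v\gamma|_{v\to\one}$. That is, we delete a vertex and turn its edges into hairs. Let
\[
Z=\prod_{i\in\mathbb Z/(2k+1)}\theta_{i,i+1}\,\theta_{\one i}
\]
be the cycle of length $2k+1$ with one hair on each vertex.

\begin{lemma}\label{lem:sigma}
We have $D\sigma_1=F(\sigma)$, and $\sigma_1\equiv\alpha Z\pmod{\cF_{2k}}$ for some $\alpha\neq0$.
\end{lemma}

\begin{proof}
The first claim is a case of \cite[Proposition 2]{KWZ2}; we check it. In $D\gamma_1$, the splittings and the joins that leave at least two hairs unjoined add up to $(\delta\gamma)_1$. The joins that leave one hair unjoined cancel in pairs by \eqref{eq:bivalent}, one from each end of an edge of $\gamma$. The joins of all hairs give $F(\gamma)$. Now use $\delta\sigma=0$.

The graphs in $\sigma$ are simple and have $2k+2$ vertices, so all valences are at most $2k+1$. Deleting a vertex of valence $2k+1$ leaves a connected graph with $2k+1$ vertices and $2k+1$ edges, in which every vertex meets at least two edges. This is a cycle. So only the wheel contributes modulo $\cF_{2k}$. For $k=1$ its four vertices contribute equally.
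\end{proof}

By Lemma \ref{lem:leading} and Theorem \ref{thm:main}(2), the leading term of $P\sigma_1$ is $\alpha\beta_kX$, where
\[
X=\frac{Y_2^k}{k!}\,\kappa_0Z\in\HGC_{-1,n}.
\]
This is a combination of trivalent graphs with $k+1$ loops and $k+1$ hairs. The main point is to show that it is not exact.

\subsection{Passing to the odd graph complex}
We map graphs in $\HGC_{-1,n}$ with $g\geq2$ loops and $g$ hairs to the non-hairy complex $\GC_{n+1}$ of the opposite parity. The idea comes from the description of hairs through powers of the first cohomology of the underlying graph, due to Turchin and Willwacher \cite{TWo}. The top exterior power exchanges the two orientation conventions.

From now on, $[v]$ and $\bar\theta_{uv}$ denote the vertices and edges of $\GC_{n+1}$. The vertices are odd, and the edges are even and antisymmetric.

Call a trivalent vertex that carries a hair a \emph{bead}. Call a graph \emph{spaced} if every bead carries only one hair and no two beads are adjacent. In a spaced graph, a bead $w$ with neighbours $u$ and $v$ contributes the factor
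\[
\xi_{uv}=\theta_{uw}\theta_{vw}\theta_{\eta w},
\]
which is even and antisymmetric in $u$ and $v$. Let $C$ be the set of vertices that are not beads. For $u,v\in C$ the substitution
\[
q\colon\qquad\theta_{uv}\mapsto([u]-[v])\,\bar\theta_{uv},\qquad\xi_{uv}\mapsto\bar\theta_{uv}
\]
respects parities and symmetries.

Suppose that $\Gamma$ is spaced and has no hair on $C$. It is then a product of $|C|+g-1$ factors $\theta_{uv}$ and $\xi_{uv}$, of which $g$ are of the second kind. So $q\Gamma$ contains $|C|-1$ differences $[u]-[v]$. These differences span a space of dimension $|C|-1$, and therefore $([u]-[v])\,q\Gamma=0$ for all $u,v\in C$. It follows that
\[
Q\Gamma=[v_0]\,q\Gamma\in\GC_{n+1}
\]
does not depend on the choice of $v_0\in C$. On all other graphs we put $Q=0$.

\begin{lemma}\label{lem:Q}
If $\Gamma$ has defect $1$, then $Q\delta\Gamma=\delta Q\Gamma$.
\end{lemma}

\begin{proof}
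Let $u$ be the four-valent vertex. If $\Gamma$ is not spaced, or if $u$ carries at least two hairs, then no term of $\delta\Gamma$ is spaced and both sides vanish.

Suppose that $u$ carries one hair, and write $\Gamma=\theta_{\eta u}\Gamma_0$. Then $Q\Gamma=0$. The three terms of $\delta\Gamma$ move the hair to a new bead on one of the edges at $u$. If that edge leads to a bead, the term is killed by $Q$. The other terms arise from $\Gamma_0$ by the odd derivation $\theta_{uv}\mapsto\xi_{uv}$, $v\in C$. Hence
\[
Q\delta\Gamma=[v_0]\,\frac{\partial(q\Gamma_0)}{\partial[u]} .
\]
But $\Gamma_0$ has only $g-1$ beads, so $q\Gamma_0$ contains $|C|$ differences and is zero.

Suppose that $u$ carries no hair. A term of $\delta\Gamma$ has a new edge $\theta_{uw}$, and its image under $Q$ begins with $[v_0]([u]-[w])\bar\theta_{uw}$. In the presence of the factor $[u]-[w]$, we may replace $[w]$ by $[u]$ in all other differences. Their product is then the product $f$ of the differences in $q\Gamma$. Since $[v_0][u]f=0$, we have
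\[
[v_0]([u]-[w])f=[w][v_0]f .
\]
This gives exactly the corresponding term of $\delta Q\Gamma$.
\end{proof}

\begin{prop}\label{prop:X}
The element $X$ is not $\delta$-exact.
\end{prop}

\begin{proof}
By Lemma \ref{lem:Q} it suffices to show that $QX$ is not exact.

The $2k+1$ terms of $\kappa_0Z$ are equal by rotational symmetry. Placing the $\eta$-hair at the vertex $0$, we get
\[
\kappa_0Z=\pm(2k+1)\,\xi_{2k,1}\,\theta_{12}\cdots\theta_{2k-1,2k}\;\prod_{i=1}^{2k}\theta_{\one i}.
\]
The operator $Y_2$ replaces a pair of odd factors $\theta_{\one i}\theta_{\one j}$ by $\xi_{ij}$, up to a sign independent of $i$ and $j$. So $Y_2^k/k!$ turns the last product into the Pfaffian $\pm\operatorname{Pf}(\xi_{ij})$. Therefore
\[
QX=\pm(2k+1)\,[1]\cdots[2k]\;\bar\theta_{12}\cdots\bar\theta_{2k-1,2k}\,\bar\theta_{2k,1}\;\operatorname{Pf}(\bar\theta_{ij})_{1\leq i,j\leq2k}.
\]

We evaluate the $\mathfrak{so}_3$ weight system \cite{BN} on this element. Take odd variables $\psi_v^1,\psi_v^2,\psi_v^3$ for each vertex. Replace $[v]$ by $\psi^1_v\psi^2_v\psi^3_v$ and $\bar\theta_{uv}$ by the operator $\sum_a\partial_{\psi^a_u}\partial_{\psi^a_v}$, and apply all the operators. On trivalent graphs this gives a number. It vanishes on the image of $\delta$, because splitting a four-valent vertex inserts a quartic polynomial in three odd variables.

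Let $(T_a)_{bc}=\varepsilon_{abc}$ be the standard generators of $\mathfrak{so}_3$. Applying the edges of the cycle $1,2,\dots,2k$ gives
\[
\pm\sum_{a_1,\dots,a_{2k}}\operatorname{tr}(T_{a_1}\cdots T_{a_{2k}})\,\psi_1^{a_1}\cdots\psi_{2k}^{a_{2k}}.
\]
In each term of the Pfaffian, the sign of the matching cancels the sign from reordering the $\psi$'s. So, up to an overall sign, the Pfaffian contracts the indices $a_i$ in pairs in all possible ways. By Wick's formula the result is, up to sign, the expectation of $\operatorname{tr}\big((\sum_ay_aT_a)^{2k}\big)$ for a standard Gaussian vector $y\in\mathbb R^3$. The matrix $\sum_ay_aT_a$ has eigenvalues $0$ and $\pm\sqrt{-1}\,|y|$, and $|y|^{2k}$ has expectation $(2k+1)!!$. The value on $QX$ is thus
\[
\pm2(2k+1)\,(2k+1)!!\neq0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
We work in weight $2k+2$. Let $m=-1$ and put $z=-P\sigma_1$. By Lemmas \ref{lem:leading} and \ref{lem:sigma} and part (2),
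\[
z\equiv-\alpha\beta_kX\pmod{\cF_k},\qquad(\delta-\Delta)z=PF(\sigma)=F(\sigma).
\]
Since $z\in\cF_{k+1}$, the class of $F(\sigma)$ is zero on $E_{k+1}$.

Suppose that it is already zero on $E_k$, so that $F(\sigma)=(\delta-\Delta)z'$ with $z'\in\cF_k$. By Proposition \ref{prop:acyclic} we have $z-z'=(\delta-\Delta)y$ for some $y$. Take the part of this equation that consists of trivalent graphs with $k+1$ hairs. Every term of $\Delta y$ has a vertex of valence at least $4$ and does not contribute. So $\alpha\beta_kX$ is $\delta$-exact, contradicting Proposition \ref{prop:X}. Hence $F(\sigma)$ is non-zero on $E_k$ and is killed by $d_k$.

Now let $m=0$. We have $F(\sigma)=D\sigma_1$ with $\sigma_1\in\cF_{2k+1}$, so the class is zero on $E_{2k+1}$. If $F(\sigma)=Dy$ with $y\in\cF_{2k}$, then $F(\sigma)=-(\delta-\Delta)Py$ with $Py\in\cF_k$, which we have just excluded. Hence $F(\sigma)$ is non-zero on $E_{2k}$ and is killed by $d_{2k}$.
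\end{proof}

\subsection{Remark: The case of odd $n$}\label{sec:oddn}
Part (4) of Theorem \ref{thm:main} does not extend to odd $n$ as stated. Let $m=0$. By Lemma \ref{lem:range}, a non-zero $d_{2k}$ in weight $2k+2$ starts at a class with one loop and $2k+1$ vertices. It ends at a class with one hair, $g=2k+1$ loops and $g+1$ vertices. Naef and Willwacher \cite[Section 3]{NW} proved that for odd $n$ and $g\geq3$, the cohomology with one hair, $g$ loops and $g+1$ vertices vanishes unless $g=3$ or $g=6$. So for odd $n$ and $k\geq2$, the differential $d_{2k}$ is zero in weight $2k+2$.

Long differentials for odd $n$ would therefore need a different source. We have not been able to decide whether, for odd $n$, the spectral sequences degenerate on a finite page.

\end{document}
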